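\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ps}{\mathcal{P}_{\mathrm{sing}}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qeda}{\hfill$\square$\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}\\}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}\\}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\bf Optimal pointwise rates at singular points\\ of the parabolic obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
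\maketitle

\centerline{\small\bf Abstract}
\noindent{\small We determine how fast a solution of
$$\Delta u-u_t=f\chi_{\{u>0\}},\qquad u\ge0,$$
approaches its quadratic blow-up $P$ at a singular point. The only assumption is a pointwise Dini condition on $f$ in $L^2$-average. Depending on $P$, the rate is a power of $r$, $\exp(-c\sqrt{|\log r|})$, $|\log r|^{-2/(k-2)}$ with $k=\operatorname{rank}D^2P$, or $1/\log|\log r|$. When $f$ is H\"older continuous, either the convergence has a power rate or the logarithmic rate is exact, and the latter happens for every $P$ for which we state such a rate. This corrects a theorem of Lindgren and Monneau and removes its double Dini condition. It also improves the logarithmic modulus known for the singular set of the elliptic problem.}

\medskip
\noindent{\small{\bf AMS Classification:} 35R35.}\\
\noindent{\small{\bf Keywords:} Parabolic obstacle problem, singular point, rate of convergence, capacity, Dini condition.}

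\tableofcontents

\section{Introduction}

This paper concerns solutions of
\begin{equation}\label{eq:obs}
\left\{\begin{array}{l}
\Delta u-u_t=f\chi_{\{u>0\}},\quad u\ge0\quad\text{in }\R^n\times(-1,0],\\[1mm]
u,f\in L^2(Q_1^-),\\[1mm]
\operatorname{supp}u\text{ is a compact subset of }Q_1^-:=B_1\times(-1,0],
\end{array}\right.
\end{equation}
near a singular point of the free boundary, which we place at the origin. The value of $f$ at the origin is normalized to $1$, and we set $f=1$ outside $Q_1^-$. A cut-off reduces local solutions to this form. No sign is imposed on $u_t$, so the melting of ice, supercooled freezing and the stationary problem are all included.

Lindgren and Monneau \cite[Theorem 1.3]{LM} state a second order expansion at singular points. Its error is a power of $r$ plus terms controlled by a double Dini condition on $f$. We show that a single Dini condition suffices. We also show that the power rate is correct for only two types of blow-ups, and we find the optimal rate for all the others.

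\subsection{Main results}

Let $G$ be the heat kernel. As in \cite{LM}, the oscillation of $f$ is measured by
$$\sigma(r)=\sup_{0<\rho\le r}\left(\frac1{\rho^2}\int_{-\rho^2}^0\int_{\R^n}|f-1|^2\,G(x,-t)\,dx\,dt\right)^{\frac12},\qquad
\Sigma(r)=\sigma(r)+\int_0^r\frac{\sigma(s)}s\,ds .$$
We say that $\sigma$ is \emph{Dini} if $\Sigma(1)<\infty$. The singular blow-ups form the set
$$\ps=\left\{P=\tfrac12x\cdot Qx+mt:\ Q\ge0,\ m\le0,\ \tr Q-m=1\right\}.$$
For $P\in\ps$ put
$$\cN_P(r)=\left(\frac1{r^4}\int_{\R^n}|u-P|^2(x,-r^2)\,G(x,r^2)\,dx\right)^{\frac12}.$$
The origin is called \emph{singular} if $\liminf_{r\to0}\inf_{P\in\ps}\cN_P(r)=0$. In the setting of \cite{LM} this means that some blow-up belongs to $\ps$. The quantity estimated in \cite{LM} is the average $(2r^{-4}\int_0^r\rho^3\cN_P(\rho)^2d\rho)^{1/2}$, and the bounds below hold for it as well.

\begin{thm}\label{thm:main}{\bf (Modulus of continuity at singular points)}\\
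Let $u$ solve \eqref{eq:obs}. Assume that $\sigma$ is {\bf Dini} and that the origin is singular. Then there is a unique $P=\frac12x\cdot Qx+mt\in\ps$ with $\cN_P(r)\to0$. Let $k$ be the rank of $Q$. The following estimates hold for $0<r\le\rho\le1$, where $s=\log(\rho/r)$.
\begin{enumerate}
\item For every $P$: \quad $\displaystyle\cN_P(r)\le C\Big(\frac1{\log(2+s)}+\Sigma(\rho)\Big)$.
\item If $m=0$ and $k\ge3$: \quad $\cN_P(r)\le C\big((1+s)^{-\frac2{k-2}}+\Sigma(\rho)\big)$.
\item If $m=0$ and $k=2$: \quad $\cN_P(r)\le C\big(e^{-c\sqrt s}+\Sigma(\rho)\big)$.
\item If $m=0$ and $k=1$, or if $m<0$ and $k=n$, then for every $\alpha\in(0,1)$
$$\cN_P(r)\le Cr^\alpha\left(1+\int_r^1\frac{\Sigma(\varrho)}{\varrho^{1+\alpha}}\,d\varrho\right).$$
\end{enumerate}
The constants $c,C>0$ depend only on $n$ and on a bound for $\Sigma(1)$, and in part 4 also on $\alpha$ and $P$. Parts 2 and 3 remain true if the rank of $Q$ is at most $k$.
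\end{thm}

A convenient choice is $\rho=\sqrt r$. We call $P$ \emph{slow} if it is not covered by part 4, that is, if $m<0$ and $k<n$, or if $m=0$ and $k\ge2$. The next result shows that no rate between the power and the logarithmic ones can occur.

\begin{thm}\label{thm:dich}{\bf (Exact rates)}\\
In Theorem \ref{thm:main}, assume in addition that $\sigma(r)\le Cr^\beta$ for some $\beta>0$. Then one of the following alternatives holds as $r\to0$.
\begin{enumerate}
\item[{\rm(F)}] $\cN_P(r)=O(r^\alpha)$ for every $\alpha<\min(1,\beta)$, and $\cN_P(r)=O(r)$ if $\beta>1$.
\item[{\rm(S)}] $P$ is slow and
$$\begin{array}{ll}
\cN_P(r)\asymp 1/\log|\log r| &\text{if }m<0,\\[1mm]
\cN_P(r)\asymp|\log r|^{-\frac2{k-2}}&\text{if }m=0,\ k\ge3,\\[1mm]
\cN_P(r)=\exp\big(-(2+o(1))\sqrt{|\log r|}\big)\quad&\text{if }m=0,\ k=2.
\end{array}$$
\end{enumerate}
Here $\asymp$ means that the ratio of the two sides stays between two positive constants.
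\end{thm}

\begin{thm}\label{thm:ex}{\bf (Every slow rate is attained)}\\
Let $P\in\ps$ be slow. There is a solution of \eqref{eq:obs}, with $f$ bounded and equal to $1$ near the origin, whose blow-up at the origin is $P$ and which satisfies {\rm(S)}.
\end{thm}

\begin{rem}{\bf (The power rate in \cite{LM})}\\
Theorem \ref{thm:ex} shows that the power decay asserted in Proposition 5.10 and Theorem 1.3 of \cite{LM} fails for every slow $P$, already for $n=1$ and $P=-t$. (We use the numbering of the arXiv version.) In Step 4 of the proof of that proposition, a sign condition that holds only on a null set is passed to an $L^2$ limit. The other main results of \cite{LM} do not use the proposition.
\end{rem}

\begin{rem}{\bf (Optimality of the Dini condition and of the exponent $1$)}\\
Let $P$ have $m<0$ and $k=n$, let $\bar\sigma$ be a concave $C^1$ modulus, and let $\varrho=(|x|^4+t^2)^{1/4}$. Near the origin take $u=P+\e\phi(\varrho)(x_1^2+2t)$ with $\e$ small. Then $|f-1|\le C(\varrho|\phi'|+\varrho^2|\phi''|)$. If $\bar\sigma$ is not Dini, the choice $\phi=\sin\int_\varrho^1\bar\sigma(s)s^{-1}ds$ gives $\sigma\le C\bar\sigma$ and infinitely many blow-ups. If $\bar\sigma$ is Dini, the choice $\phi=\int_0^\varrho\bar\sigma(s)s^{-1}ds$ shows that the Dini integral cannot be omitted from the error.

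For $f=1$ the rate $r$ is attained by $P+x_1^3+6x_1t$ when $m<0$ and $k=n$. When $m=0$ and $k=1$ it is attained by $e^\xi-1-\xi$ with $\xi=(|x_1|+t)_+$.
\end{rem}

\begin{rem}\label{rem:sup}{\bf (Uniform estimates)}\\
Since $u-P\le0$ on $\{u=0\}$, Kato's inequality gives $(\partial_t-\Delta)|u-P|\le|f-1|$. Suppose that $|f-1|\le\bar\sigma(d(x,t))$ with $\bar\sigma$ concave. Duhamel's formula from the time $-4r^2$ then gives
$$\sup_{Q_r^-}|u-P|\le Cr^2\big(\cN_P(2r)+\bar\sigma(r)\big).$$
For instance, let $f$ be H\"older continuous, $m=0$ and $k=n\ge3$. Near the origin, the contact set at time $t$ then lies in a ball of radius $C\sqrt{-t}\,|\log(-t)|^{-1/(n-2)}$.
\end{rem}

The constants in parts 1--3 do not depend on $P$, and this has consequences for the singular set. Put $\omega_2(r)=e^{-c\sqrt{|\log r|}}$ with $c>0$ small, and $\omega_k(r)=|\log r|^{-2/(k-2)}$ for $k\ge3$.

\begin{cor}\label{cor:set}{\bf (Modulus of continuity on the singular set)}\\
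Let $u\ge0$ be a bounded solution of $\Delta u-u_t=f\chi_{\{u>0\}}$ in $Q_1^-$, with $f>0$ H\"older continuous. At a singular point $X$, let $P_X=\frac12x\cdot Q_Xx+m_Xt$ be the blow-up of $u/f(X)$. For singular points $X,Y$ in a fixed compact subset of $Q_1^-$, with $r=d(X-Y)$ small,
$$|Q_X-Q_Y|+|m_X-m_Y|\le\frac C{\log|\log r|}.$$
If $m_X=m_Y=0$ and both ranks are at most $k$, where $k\ge2$, the bound improves to $C\omega_k(r)$. If $u$ and $f$ do not depend on $t$, the singular points of rank $k\ge2$ lie locally in an $(n-k)$-dimensional submanifold of $\R^n$ of class $C^{1,\omega_k}$.
\end{cor}

\subsection{Known results}

The blow-ups were classified in \cite{CPS}. Their uniqueness at singular points follows from the monotonicity formulae of Weiss \cite{Wei} and Monneau \cite{Mon03}, in the parabolic forms of \cite{Bla,LM}. The pointwise approach of \cite{LM} goes back to \cite{Mon09}.

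For the elliptic problem, Colombo, Spolaor and Velichkov \cite{CSV} proved the rate $|\log r|^{-2/(n-1)}$, and the same modulus for the singular strata. The strata of positive dimension have $k\le n-1$, so Corollary \ref{cor:set} improves this exponent on each of them with $k\ge2$. Figalli and Serra \cite{FS} found anomalous points in these strata, where no power rate holds. Theorem \ref{thm:dich} gives the rate at all such points.

For the Stefan problem ($f=1$, $u_t\ge0$), Figalli, Ros-Oton and Serra \cite{FRS} showed that the second blow-up is quadratic when $k\ge2$, which already excludes a power rate there. For $k=1$, G.~Colombo \cite{Col} obtained a cubic error from a parabolic version of the frequency gap of Franceschini and Savin \cite{FrS}. Related structure results are \cite{MR} and, for the supercooled problem, \cite{EKM}.

The rates with $m=0$ correspond to those of the melting balls constructed by Herrero and Vel\'azquez \cite{HV97}; see also \cite{HR}. Kriventsov and Weiss \cite{KW} recently proved that all radial solutions melt at these rates, also in the two-phase problem. For $n\ge3$ they find the leading constant, which we do not determine. Weaker bounds for nonradial melting at isolated points are proved in \cite{FRT}. An iterated logarithm appears in the one-dimensional asymptotics of \cite{HV96}, and in an upper bound of Shi \cite{Shi} for the parabolic Signorini problem. To our knowledge, the logarithmic rates were not known to be optimal bounds for general solutions, even when $f=1$.

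We borrow several ideas. The gradient flow point of view is close to \cite{Shi}. The role of capacity was pointed out in \cite{CSV}. The frequency of $u-P$, and the use of Monneau's formula with all polynomials at once, come from \cite{FS,FRS}. Testing with a caloric polynomial that is positive on $\{P=0\}$ appears in \cite{Mon09,LM}. The test function in Lemma \ref{lem:gap} is the one of \cite{FrS,Col}. The alternative in Theorem \ref{thm:dich} is in the spirit of \cite{MZ}.

\subsection{Organization of the paper}

Section \ref{sec:ss} introduces self-similar variables. In Section \ref{sec:mon} we show that the Weiss energy controls the solution up to a quadratic polynomial. In Section \ref{sec:cap} we compare this energy, from both sides, with the capacity of the set where that polynomial is negative. This is the source of all the logarithmic rates. Theorem \ref{thm:main} and Corollary \ref{cor:set} are proved in Section \ref{sec:decay}, and Theorems \ref{thm:dich} and \ref{thm:ex} in Section \ref{sec:sharp}. Two auxiliary facts are proved in the appendices.

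\subsection{Notation}
$$\begin{array}{ll}
Q_r^-=B_r\times(-r^2,0],\quad d(x,t)=\sqrt{|x|^2+|t|}&\text{- cylinder and parabolic distance}\\
d\gamma=(4\pi)^{-n/2}e^{-|y|^2/4}dy&\text{- the Gaussian measure}\\
\ip\cdot\cdot,\ \|\cdot\|&\text{- product and norm of }L^2(\gamma)\\
\|\varphi\|_1^2=\|\varphi\|^2+\|\nabla\varphi\|^2&\text{- the norm of }H^1=H^1(\gamma)\\
\cL=\Delta-\frac y2\cdot\nabla+1&\text{- the linear operator}\\
B(\varphi,\psi)=\ip{\nabla\varphi}{\nabla\psi}-\ip\varphi\psi&\text{- the bilinear form of }-\cL\\
\Pi,\ \Pi_-&\text{- projections on $\ker\cL$ and on affine functions}
\end{array}$$
Integrals written without domain and measure are over $\R^n$ with respect to $\gamma$.

\section{Self-similar variables}\label{sec:ss}

The operator $\cL$ is self-adjoint in $L^2(\gamma)$, with eigenvalue $1-j/2$ on the Hermite polynomials of degree $j$. Its kernel is $\{\frac12y\cdot Ay+b:\tr A+b=0\}$, and
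\begin{equation}\label{eq:B}
B(\varphi,\varphi)\ge-\|\Pi_-\varphi\|^2,\qquad
\|(1-\Pi)\varphi\|_1^2\le5B(\varphi,\varphi)+7\|\Pi_-\varphi\|^2 .
\end{equation}
We identify $P\in\ps$ with $P(y,-1)=\frac12y\cdot Qy+a$, where $a=-m$. Then $\ps$ becomes the compact convex set $K$ of nonnegative elements of the affine space $\{\frac12y\cdot Ay+b:\tr A+b=1\}$. Note that $\cL p=1$ for $p\in K$.

Put $y=x/\sqrt{-t}$, $\tau=-\log(-t)$, $U=u/(-t)$ and $g=(f-1)\chi_{\{u>0\}}$. With $\chi=\chi_{\{U=0\}}$, we have for $\tau>0$
\begin{equation}\label{eq:U}
U_\tau=\cL U-1+\chi-g,\qquad U\ge0 .
\end{equation}
Define the nonincreasing functions
$$S(\tau)=\sup_{s\ge\tau}\left(\int_s^\infty e^{s-s'}\|g(s')\|^2ds'\right)^{\frac12},\quad
D(\tau)=S(\tau)+\int_\tau^\infty S,\quad
\theta(\tau)=\left(\int_\tau^\infty\|g\|^2\right)^{\frac12}.$$
We call $(U,g)$ \emph{admissible} if \eqref{eq:U} holds, $D(0)<\infty$, and $U,\cL U,U_\tau\in L^2(0,T;L^2(\gamma))$ for every $T$. In that case $U$ is continuous with values in $H^1$, and $\|\nabla U\|^2$ is absolutely continuous.

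By the parabolic $L^2$ estimates, a solution of \eqref{eq:obs} with $\sigma$ Dini gives an admissible pair with $U(0)=0$. For $r=e^{-\tau/2}$ we have
$$\|U(\tau)-P\|=\cN_P(r),\qquad S(\tau)\le\sigma(r),\qquad D(\tau)\le2\Sigma(r).$$
We shall prove Theorems \ref{thm:main} and \ref{thm:dich} for all admissible pairs, with $S$ and $D$ in place of $\sigma$ and $\Sigma$. Unless otherwise stated, constants depend only on $n$ and on a bound for $\|U(0)\|+D(0)$.

\begin{lem}\label{lem:g}{\bf (Control of the right hand side)}\\
For every $\tau\ge0$,
$$\theta(\tau)\le D(\tau),\qquad\int_\tau^\infty\theta^2\le D(\tau)^2,\qquad\int_\tau^\infty\|g\|\le2D(\tau).$$
\end{lem}

\pf{Lemma \ref{lem:g}}
Fubini's theorem gives $\theta(\tau)^2\le S(\tau)^2+\int_\tau^\infty S^2\le S(\tau)D(\tau)$, which implies the first two bounds. For the third, sum the inequalities $\int_{\tau+j}^{\tau+j+1}\|g\|\le\sqrt e\,S(\tau+j)$.
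\qeda

\section{Monotonicity formulae and uniqueness of the blow-up}\label{sec:mon}

Let $(U,g)$ be admissible and $p\in K$. We set
$$w=U-p,\quad h_p=\|w\|,\quad J=\int p\chi\ge0,\quad z=(1-\Pi)w,\quad W=B(w,w),\quad\Wb=W+2\theta^2 .$$
Since elements of $K$ differ by elements of $\ker\cL$, neither $z$ nor $W=B(z,z)$ depends on $p$. The quantity $W$ is the Weiss energy minus its value on $K$. We have $w=-p$ on $\{U=0\}$, and
\begin{equation}\label{eq:w}
w_\tau+g=\cL w+\chi,\qquad\text{that is,}\qquad\int\chi\varphi=\ip{w_\tau+g}\varphi+B(w,\varphi)\quad\text{for }\varphi\in H^1 .
\end{equation}

\begin{prop}\label{prop:id}{\bf (Monneau and Weiss type identities)}\\
For almost every $\tau$ and all $\lambda\ge0$,
\begin{gather}
\tfrac12(h_p^2)'=\ip w{w_\tau}=-W-J-\ip gw,\label{eq:M}\\
(W-\lambda h_p^2)'+2\lambda(W-\lambda h_p^2)=\|g\|^2-\|w_\tau+\lambda w\|^2-\|w_\tau+\lambda w+g\|^2-2\lambda J.\label{eq:W}
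\end{gather}
In particular, $W+\theta^2$ is nonincreasing and
\begin{equation}\label{eq:diss}
\Wb{}'\le-\|w_\tau\|^2-\|g\|^2 .
\end{equation}
\end{prop}

\pf{Proposition \ref{prop:id}}
Taking $\varphi=w$ in \eqref{eq:w} gives \eqref{eq:M}. Since $w_\tau=0$ a.e.\ on $\{U=0\}$, we have $W'=-2\ip{\cL w}{w_\tau}=-2\ip{w_\tau+g}{w_\tau}$. Using \eqref{eq:M} to express $W$, the left side of \eqref{eq:W} becomes $-2\|w_\tau+\lambda w\|^2-2\ip g{w_\tau+\lambda w}-2\lambda J$. This equals the right side. The last claims are the case $\lambda=0$.
\qeda

\begin{prop}\label{prop:key}{\bf (The energy controls the non-quadratic part)}\\
Assume that $W\ge-\theta^2$ for all $\tau$, so that $\Wb\ge\theta^2$. Then for $p\in K$ and $\tau_1\le\tau_2$,
\begin{equation}\label{eq:almost}
h_p(\tau_2)\le h_p(\tau_1)+5D(\tau_1).
\end{equation}
In particular $h_p\le C$. For almost every $\tau$,
\begin{equation}\label{eq:low}
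J\le h_p\big(\|w_\tau\|+\|g\|+\theta\big),\qquad\|\Pi_-w\|\le C\big(\|w_\tau\|+\|g\|+\theta\big),
\end{equation}
and for every $\tau$,
\begin{equation}\label{eq:key}
\|z\|_1^2\le C\,\Wb .
\end{equation}
\end{prop}

\pf{Proposition \ref{prop:key}}
By \eqref{eq:M}, $(h_p^2)'\le2\theta^2+2\|g\|h_p$. Let $M$ be the maximum of $h_p$ on $[\tau_1,\tau_2]$. Lemma \ref{lem:g} gives $M^2\le h_p(\tau_1)^2+2D(\tau_1)^2+4D(\tau_1)M$, and \eqref{eq:almost} follows.

Next, $-W\le\min(h_p^2,\theta^2)\le h_p\theta$. So \eqref{eq:M} gives the bound on $J$. The polynomial $\varphi=1+|y|^2-(2n+1)p$ lies in $\ker\cL$. Testing \eqref{eq:w} with it, we get
$$\int\chi(1+|y|^2)\le C\|w_\tau+g\|+(2n+1)J .$$
Now $\cL\Pi_-w=\Pi_-(w_\tau+g-\chi)$, the operator $\cL$ is invertible on affine functions, and $\|\Pi_-\chi\|\le C\int\chi(1+|y|^2)$. This proves \eqref{eq:low}.

Finally, by \eqref{eq:low} and \eqref{eq:diss},
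$$\|\Pi_-w(\tau)\|\le\int_\tau^{\tau+1}\big(\|\Pi_-w\|+\|w_\tau\|\big)\le C\,\Wb(\tau)^{1/2}.$$
Together with \eqref{eq:B}, this gives \eqref{eq:key}.
\qeda

\begin{cor}\label{cor:uniq}{\bf (Characterization of singular points)}\\
The following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $\liminf_{\tau\to\infty}\dist(U(\tau),K)=0$, the distance being taken in $L^2(\gamma)$;
\item[{\rm(b)}] $W\ge-\theta^2$ for all $\tau$;
\item[{\rm(c)}] $U(\tau)$ converges in $L^2(\gamma)$ to some $P\in K$.
\end{enumerate}
In that case
\begin{equation}\label{eq:dist}
\|U(\tau)-P\|\le2\dist(U(\tau),K)+5D(\tau).
\end{equation}
\end{cor}

\pf{Corollary \ref{cor:uniq}}
We have $W\ge-\dist(U,K)^2$, and $W+\theta^2$ is nonincreasing. So (a) implies (b).

Assume (b). By \eqref{eq:M} and Lemma \ref{lem:g}, the nonnegative and nonincreasing function $\Wb$ is integrable. Hence it tends to $0$, and $z\to0$ by \eqref{eq:key}. The polynomials $U-z\in p+\ker\cL$ are bounded. So $U$ converges along a sequence to a nonnegative element $P$ of $p+\ker\cL$, that is, to some $P\in K$. Then (c) follows from \eqref{eq:almost} with $p=P$. Clearly (c) implies (a).

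Letting $\tau_2\to\infty$ in \eqref{eq:almost} gives $\|P-p\|\le h_p(\tau)+5D(\tau)$ for all $p\in K$. This implies \eqref{eq:dist}.
\qeda

From now on we assume that these conditions hold, and we take $p=P$. We write
$$h=h_P,\qquad q=\Pi w,\qquad\text{so that}\qquad U=P+q+z,\quad\|q\|\le h .$$
After a rotation we split $y=(y',y'')\in\R^k\times\R^{n-k}$, where $P$ depends only on $y'$. We denote by $\gamma''$ the Gaussian measure in the variable $y''$.

\section{Capacity estimates}\label{sec:cap}

\subsection{A lower bound for the energy}

\begin{prop}\label{prop:loj}{\bf (\L ojasiewicz type inequality)}\\
If $h(\tau)\ge20D(\tau)$ and $h(\tau)>0$, then $\Wb\ge c\,h\,\kappa(h)$ at time $\tau$, where we may take
$$\begin{array}{ll}
\kappa(h)=e^{-C/h}&\text{for every }P,\\
\kappa(h)=h^{k/2}&\text{if $a=0$ and $\operatorname{rank}Q\le k$, with }k\ge3,\\
\kappa(h)=h/\log(2+1/h)\quad&\text{if $a=0$ and }\operatorname{rank}Q\le2,\\
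\kappa(h)=h&\text{if $a=0$ and }\operatorname{rank}Q=1,\\
\kappa(h)=h&\text{if $a>0$, $Q>0$ and }h\le\e(P).
\end{array}$$
\end{prop}

\pf{Proposition \ref{prop:loj}}
{\bf Step 1: The quadratic part is negative somewhere}\\
By \eqref{eq:key} it suffices to bound $\|z\|_1^2$ from below. Since $h\le C$, there is nothing to prove if $\|z\|\ge h/8$. Otherwise \eqref{eq:dist} shows that
$$\tilde p:=P+q=\tfrac12y\cdot Ay+b\qquad\text{satisfies}\qquad\dist(\tilde p,K)\ge h/4 .$$
This is impossible in the last case of the statement, because then $\tilde p\in K$ for small $h$.

If $A\ge-\eta$ and $b\ge-\eta$ for some $\eta>0$, then $(\tilde p+\eta(\frac12|y|^2+1))/(1+(n+1)\eta)$ lies in $K$ and is within $C\eta$ of $\tilde p$. Therefore either $b\le-c_1h$, or $A$ has a unit eigenvector $\xi$ with eigenvalue at most $-c_1h$. We now use the inequality $z\ge-\tilde p$, which holds because $U\ge0$.

\step{Step 2: General $P$}
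If $b\le-c_1h$, then $z\ge c_1h/2$ on a ball $B_{c\sqrt h}$, so $\|z\|^2\ge ch^{2+n/2}$. In the other case, for $R\ge4$ and $y\in B_1(R\xi)$ we have $\tilde p(y)\le-c_1hR^2/4+C$. This is at most $-1$ for $R=4+C/\sqrt h$. Hence $\|z\|^2\ge\gamma(B_1(R\xi))\ge ce^{-C/h}$.

\step{Step 3: The case $a=0$}
Now $|b|=|q(0)|\le Ch$. So there is a point $y_0$, either $0$ or a bounded multiple of $\xi$, with $\tilde p(y_0)\le-ch$. Then $P(y_0)\le|q(y_0)|\le Ch$. Since $0\le Q\le I$, also $|\nabla P(y_0)|^2\le2P(y_0)\le Ch$. It follows that both $P$ and $q$ oscillate by at most $C\e h$ on
$$\{|y'-y_0'|\le\e\sqrt h,\ |y''-y_0''|\le\e\}.$$
For a small fixed $\e$, we get $z\ge ch/2$ on this set.

Recall the capacity of a ball: if $\zeta\ge1$ on $B_\rho\subset\R^k$ and $\rho\le1/2$, then $\|\zeta\|_{H^1(B_1)}^2$ is at least $c$, $c/\log(1/\rho)$ or $c\rho^{k-2}$, for $k=1$, $k=2$ or $k\ge3$ respectively. We apply this on each slice $y''=\text{const}$, with $\rho=\e\sqrt h$, and integrate in $y''$. This gives $\|z\|_1^2\ge ch\kappa(h)$.
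\qeda

\subsection{An upper bound for the dissipation}

\begin{lem}\label{lem:vi}{\bf (Comparison with a competitor)}\\
Let $\e\in(0,1)$. For almost every $\tau$ and every $v\in H^1$ with $v\ge-q-P/2$,
$$(1-\e)(W+J)\le\|\nabla v\|^2+C\|v\|^2+C_\e\big(\|w_\tau\|^2+\|g\|^2+\theta^2\big).$$
\end{lem}

\pf{Lemma \ref{lem:vi}}
On $\{U=0\}$ we have $v-z=v+q+P\ge P/2$. Testing \eqref{eq:w} with $2(v-z)$ gives
$$J\le2\ip{w_\tau+g}{v-z}+B(v,v)-W-B(v-z,v-z).$$
By \eqref{eq:B}, $-B(v-z,v-z)\le2\|v\|^2+2\|\Pi_-w\|^2$, and \eqref{eq:low} bounds the last term. By \eqref{eq:key} and Young's inequality,
$$2\|w_\tau+g\|\,\|z\|\le\e(W+J+2\theta^2)+C_\e\|w_\tau+g\|^2 .$$
The remaining term satisfies $2\ip{w_\tau+g}v\le\|v\|^2+\|w_\tau+g\|^2$.
\qeda

\begin{lem}\label{lem:comp}{\bf (Competitors)}\\
Let $P$ be slow. Let $q$ be any polynomial of degree at most two with $\|q\|\le h$, where $h>0$ is small, and put $\ell=\log(1/h)$. There is $v\in H^1$ with $0\le v\le|q|$ and $v\ge-q-P/2$ such that
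$$\begin{array}{ll}
\|v\|_1^2\le Ce^{-c/h}&\text{if }a>0,\\[1mm]
\|v\|_1^2\le Ch^{1+k/2}&\text{if }a=0,\ k\ge3,\\[1mm]
\displaystyle\|v\|^2\le\frac{Ch^2}{\ell^2},\quad\|\nabla v\|^2\le\frac1\ell\int q(0,y'')^2d\gamma''+\frac{Ch^2}{\ell^{3/2}}\quad&\text{if }a=0,\ k=2.
\end{array}$$
In all cases $\|v\|_1=o(h)$. The constants depend on $n$ and $P$. If $P$ and $q$ are even in each variable, so is $v$.
\end{lem}

\pf{Lemma \ref{lem:comp}}
We have $|q|\le Ch(1+|y|^2)$ and $|\nabla q|\le Ch(1+|y|)$. In the first two cases take $v=(q+P/2)_-$. If $a>0$, then $v$ is supported in $\{|y|^2\ge c/h\}$, and the bound follows.

Let $a=0$, and put $\Lambda=(1+|y''|^2)^{1/2}$. Then
$$\{q+P/2<0\}\subset\{|y'|\le\rho\Lambda\},\qquad\rho=C\sqrt h .$$
On this set $|q|\le Ch\Lambda^2$ and $|\nabla(q+P/2)|\le C\sqrt h\,\Lambda$. Its slices have measure at most $C\rho^k\Lambda^k$. This settles the case $k\ge3$.

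For $k=2$ take $v=|q|\,\eta$, where
$$\eta=\min\left(1,\frac{\log_+(\Lambda/|y'|)}{\log(1/\rho)}\right).$$
Since $\eta=1$ on the set above, $v\ge-q-P/2$. The logarithm is locally square integrable, and $|\nabla_{y''}\eta|\le1/\log(1/\rho)$. Hence $\|v\|$, $\|\eta\nabla q\|$ and $\|q\nabla_{y''}\eta\|$ are $O(h/\ell)$.

It remains to estimate $\|q\nabla_{y'}\eta\|$. We have $|\nabla_{y'}\eta|=1/(|y'|\log(1/\rho))$ for $\rho\Lambda<|y'|<\Lambda$, and this gradient vanishes elsewhere. Also $|q(y)^2-q(0,y'')^2|\le Ch^2|y'|(1+|y|)^3$, and the Gaussian density in $\R^2$ is at most $1/(4\pi)$. Therefore
$$\|q\nabla_{y'}\eta\|^2\le\frac1{2\log(1/\rho)}\int q(0,y'')^2d\gamma''+\frac{Ch^2}{\ell^2}.$$
Since $2\log(1/\rho)=\ell+O(1)$, the claim follows.
\qeda

\section{Pointwise decay estimates at singular points}\label{sec:decay}

\subsection{The logarithmic rates}

\pf{Theorem \ref{thm:main}, parts 1--3}
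The existence and uniqueness of $P$ are contained in Corollary \ref{cor:uniq}. Fix $\tau_0<\tau_1$, with $\rho=e^{-\tau_0/2}$ and $r=e^{-\tau_1/2}$. We may assume that $h(\tau_1)>25D(\tau_0)$. By \eqref{eq:almost} we then have $h>20D(\tau_0)$ on $[\tau_0,\tau_1]$. On this interval, \eqref{eq:M} and Proposition \ref{prop:loj} give
$$h'\le-c\kappa(h)+\frac{2\theta^2}h+\|g\| .$$
Let $Y(\tau)=h(\tau)+\int_\tau^{\tau_1}(2\theta^2/h+\|g\|)$. By Lemma \ref{lem:g} the integral is at most $3D(\tau_0)$, so $h\le Y\le2h$. Since $\kappa$ is increasing, $Y'\le-c\kappa(Y/2)$. Consequently
$$c(\tau_1-\tau_0)\le\int_{h(\tau_1)}^C\frac{ds}{\kappa(s/2)} .$$
For the first three choices of $\kappa$, and with $h=h(\tau_1)$, the integral is at most $Ce^{C/h}$, $Ch^{-(k-2)/2}$ and $C\log^2(2+1/h)$ respectively. Together with $h\le C$, this gives parts 1, 2 and 3.
\qeda

\subsection{A gap for the frequency}

From now on constants may also depend on $P$. Where $h>0$, we define the frequency $\nu=W/h^2$.

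\begin{lem}\label{lem:gap}{\bf (Quantitative frequency gap)}\\
For $\delta\in(0,\frac14)$ there are $\eta,\e>0$ such that, at almost every time with $0<h\le\e$,
$$\nu'\le\frac{\|g\|^2}{h^2}\quad\text{if }\nu\ge0,\qquad\quad
\nu'\le-\eta^2+\frac{\|g\|^2}{h^2}\quad\text{if }\delta\le\nu\le\tfrac12-\delta .$$
\end{lem}

\pf{Lemma \ref{lem:gap}}
Put $F=w_\tau+\nu w+g$. If $\nu\ge0$, then \eqref{eq:W} with $\lambda=\nu(\tau)$ gives $h^2\nu'\le\|g\|^2-\|F\|^2$. It remains to show that $\|F\|\ge\eta h$ when $\nu\in[\delta,\frac12-\delta]$. Suppose that $\|F\|<\eta h$, with $\eta\le1$. By \eqref{eq:w},
\begin{equation}\label{eq:test}
\int\chi\varphi=\ip F\varphi+B(w,\varphi)-\nu\ip w\varphi\qquad\text{for }\varphi\in H^1 .
\end{equation}
Since $\|w\|_1^2=W+2h^2\le3h^2$, the right side is at most $Ch\|\varphi\|_1$. In particular,
\begin{equation}\label{eq:mom}
\int\chi(1+|y|^4)\le Ch,\qquad J=-\int\chi w\le Ch^2 .
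\end{equation}

\step{Step 1: $\int\chi\le C\eta h+o(h)$ as $h\to0$}
If $a>0$, then $\int\chi\le J/a\le Ch^2$.

If $a=0$ and $k\ge2$, we may assume that $P\ge cs^2$, where $s^2=y_1^2+y_2^2$. Take $\varphi=\min(1,\log_+(1/s)/\log(1/\rho))$ with $\rho=h^{1/4}$. Then $\|\varphi\|_1\to0$ as $h\to0$, and $\int\chi\le\int\chi\varphi+CJ/\rho^2=o(h)$.

If $a=0$ and $k=1$, then $P=y_1^2/2$. Take $\varphi=\psi_\nu(y_1)$ from Lemma \ref{lem:psi}. Let $\bar w(y_1)=\int w\,d\gamma''$. This function is continuous and $\bar w\ge-y_1^2/2$, so $\bar w(0)\ge0$. By \eqref{eq:test},
$$\int\chi\psi_\nu=\ip F{\psi_\nu}-\bar w(0)\le C\eta h .$$
The functions $\psi_\nu$ with $\nu\in[\delta,\frac12-\delta]$ form a compact subset of $H^1$, and $\psi_\nu(0)>0$. So $\psi_\nu\ge c$ for $|y_1|\le c$. The set $Z=\{U=0,\ |y_1|>c\}$ has measure $\gamma(Z)\le CJ\le Ch^2$. By the Cauchy--Schwarz inequality and the uniform integrability of $\psi_\nu^2$, we get $\int_Z|\psi_\nu|\,d\gamma=o(h)$. The claim follows.

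\step{Step 2: Conclusion}
By Step 1, \eqref{eq:mom} and the Cauchy--Schwarz inequality,
$$\mu:=\int\chi(1+|y|^2)\le C\sqrt\eta\,h+o(h).$$
Write $w=w_1+w_2$, where $w_1$ is the projection of $w$ on the polynomials of degree at most two. On that space $\cL+\nu\ge\delta$. Since $(\cL+\nu)w=F-\chi$, we get $\|w_1\|\le C(\|F\|+\mu)$.

On $\{U=0\}$ we have $w_2=-P-w_1\le|w_1|$. So \eqref{eq:test} with $\varphi=w_2$ gives
$$\delta\|w_2\|^2\le B(w_2,w_2)-\nu\|w_2\|^2\le C\mu\|w_1\|+\|F\|\,\|w_2\| .$$
Hence $h\le C(\|F\|+\mu)\le C\sqrt\eta\,h+o(h)$. This is a contradiction if $\eta$ and $\e$ are small.
\qeda

\begin{prop}\label{prop:step}{\bf (Decay or small frequency)}\\
Let $\alpha\in(0,1)$ and $0<\delta<(1-\alpha)/4$. There are $T,\e>0$ with the following property. If
$$0<h(\tau_0)\le\e,\qquad D(\tau_0)\le\e h(\tau_0),\qquad h(\tau_0+T)\ge e^{-\alpha T/2}h(\tau_0),$$
then $\nu(\tau_0+T)\le2\delta$.
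\end{prop}

\pf{Proposition \ref{prop:step}}
Let $\eta$ be as in Lemma \ref{lem:gap}, and fix $T$ with $(\frac12-2\delta)(T-\eta^{-2})-\delta>\alpha T/2$. Let $I=[\tau_0,\tau_0+T]$. For $\e$ small, \eqref{eq:almost} gives $\frac12e^{-T}h(\tau_0)\le h\le2h(\tau_0)$ on $I$. Reducing $\e$, we may assume that Lemma \ref{lem:gap} applies on $I$ and, by Lemma \ref{lem:g}, that
$$\int_I\left(\frac{\|g\|}h+\frac{\|g\|^2}{h^2}\right)\le\delta .$$
Thus $\nu$ increases by at most $\delta$ on any subinterval of $I$ where it is nonnegative.

Suppose that $\nu(\tau_0+T)>2\delta$. Then $\nu>\delta$ on $I$. If $\nu(\tau_1)<\frac12-2\delta$ for some $\tau_1\in I$, then $\nu\in[\delta,\frac12-\delta]$ on $[\tau_1,\tau_0+T]$. By Lemma \ref{lem:gap}, that interval has length at most $\eta^{-2}$. So $\nu\ge\frac12-2\delta$ on $[\tau_0,\tau_0+T-\eta^{-2}]$. But \eqref{eq:M} gives $(\log h)'\le-\nu+\|g\|/h$. By the choice of $T$, this implies $h(\tau_0+T)<e^{-\alpha T/2}h(\tau_0)$, a contradiction.
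\qeda

\subsection{The power rate}

\pf{Theorem \ref{thm:main}, part 4}
By Proposition \ref{prop:loj}, $\Wb\ge c_0h^2$ whenever $20D\le h\le\e(P)$. Apply Proposition \ref{prop:step} with $\delta<c_0/4$. If its three assumptions held, then at time $\tau_0+T$ we would have
$$h\le2\e,\qquad\theta\le D\le\e e^Th,\qquad\Wb\le(2\delta+2\e^2e^{2T})h^2 .$$
This is impossible once $\e$ is small enough. So
$$h(\tau+T)\le e^{-\alpha T/2}h(\tau)\qquad\text{whenever}\quad0<h(\tau)\le\e\ \text{ and }\ D(\tau)\le\e h(\tau).$$
If instead $D(\tau)\ge\e h(\tau)$, then $h(\tau+T)\le CD(\tau)$ by \eqref{eq:almost}. Finally, by part 1 there is $T_1$ such that, for $\tau\ge T_1$, the inequality $h(\tau)>\e$ forces $D(\tau-T_1)\ge c$. In that case $h(\tau+T)\le CD(\tau-T_1)$, because $h$ is bounded. In all cases,
$$h(\tau+T)\le e^{-\alpha T/2}h(\tau)+CD(\tau-T_1)\qquad\text{for }\tau\ge T_1 .$$
We iterate this inequality. Since $D$ is nonincreasing, we obtain
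$$h(\tau)\le Ce^{-\alpha\tau/2}+C\int_0^\tau e^{-\alpha(\tau-s)/2}D(s)\,ds .$$
With $r=e^{-\tau/2}$ this is the desired estimate.
\qeda

\subsection{The singular set}

\pf{Corollary \ref{cor:set}}
Translate $u/f(X)$ to the origin, rescale by a fixed factor, and multiply by a fixed cut-off. Since $\nabla u$ is locally bounded, we obtain a solution of \eqref{eq:obs} with $\Sigma(r)\le Cr^\beta$, where $C,\beta>0$ do not depend on $X$. Theorem \ref{thm:main} with $\rho=\sqrt r$ gives $\cN_{P_X}(r)\le C\omega(r)$, where $\omega$ is the relevant modulus in the statement. The same holds at $Y$.

Let $X=(x,t)$ and $Y=(y,s)$ with $s\le t$. On $B_r(x)\times\{t-2r^2\}$, both polynomials $f(X)P_X(\cdot-X)$ and $f(Y)P_Y(\cdot-Y)$ are within $Cr^2\omega(r)$ of $u$ in quadratic mean. Hence the spatial derivatives of order $j\le2$ of their difference are $O(r^{2-j}\omega(r))$ there. Taking $j=2$ and using $m=\tr Q-1$, we get the first two claims.

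In the stationary case $m_X=0$. The bounds for $j=0,1,2$ are then the hypotheses of Whitney's extension theorem with modulus $\omega_k$ \cite[Chapter VI]{Ste}. It provides $\Phi\in C^{2,\omega_k}(\R^n)$ with $\nabla\Phi(x)=0$ and $D^2\Phi(x)=f(x)Q_x$ at the singular points of rank $k$ in the given compact set. We conclude by applying the implicit function theorem to $k$ components of $\nabla\Phi$ with independent gradients.
\qeda

\section{Sharpness of the rates}\label{sec:sharp}

\subsection{The two alternatives}

\pf{Theorem \ref{thm:dich}}
The assumption gives $\theta\le D\le Ce^{-\beta\tau/2}$ and $\int_\tau^{\tau+1}\|g\|^2\le Ce^{-\beta\tau}$. By \eqref{eq:W}, for $0\le\lambda<\beta/2$ the function
$$E_\lambda(\tau)=e^{2\lambda\tau}(W-\lambda h^2)+\int_\tau^\infty e^{2\lambda s}\|g\|^2ds$$
is nonincreasing. Its last term is $O(e^{(2\lambda-\beta)\tau})$.

\step{Step 1: The alternative (F)}
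Suppose that $h=O(e^{-\alpha\tau/2})$ for all $\alpha<\min(1,\beta)$. Only the case $\beta>1$ needs an argument. For $\lambda<\frac12$ we have $\liminf E_\lambda\ge0$, because $W\ge-\theta^2$. Hence $E_\lambda\ge0$. Letting $\lambda\to\frac12$ gives $W-\frac12h^2\ge-Ce^{-\beta\tau}$. By \eqref{eq:M},
$$(e^\tau h^2)'\le Ce^{(1-\beta)\tau}+2e^{\tau/2}\|g\|\,(e^\tau h^2)^{1/2}.$$
Since $e^{\tau/2}\|g\|$ is integrable, $e^\tau h^2$ is bounded. Thus (F) holds.

\step{Step 2: Otherwise the frequency tends to zero}
For the rest of the proof, assume that $e^{\alpha\tau/2}h$ is unbounded for some $\alpha\in(0,\min(1,\beta))$. By part 4 of Theorem \ref{thm:main}, $P$ is slow. Let $\delta>0$ be small, and take $T,\e$ from Proposition \ref{prop:step}.

There are arbitrarily large $\tau_1$ such that $e^{\alpha\tau/2}h$ attains its maximum over $[0,\tau_1]$ at $\tau_1$, and this maximum is at least $1$. Put $\tau_0=\tau_1-T$. Then $h(\tau_1)\ge e^{-\alpha T/2}h(\tau_0)$. For large $\tau_1$, \eqref{eq:almost} gives $h(\tau_0)\ge\frac12e^{-\alpha\tau_1/2}\ge D(\tau_0)/\e$. Hence $\nu(\tau_1)\le2\delta$, and
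$$E_{3\delta}(\tau_1)\le e^{6\delta\tau_1}\big(-\delta e^{-\alpha\tau_1}+Ce^{-\beta\tau_1}\big)<0 .$$
So for $\tau\ge\tau_1$ we have $-\theta^2\le W\le3\delta h^2-ce^{-6\delta\tau}$ for some $c>0$. Since $\delta$ is arbitrary,
\begin{equation}\label{eq:slow}
h\ge e^{-o(\tau)},\qquad\Wb=o(h^2),\qquad D=o(h^2)\qquad\text{as }\tau\to\infty .
\end{equation}
By \eqref{eq:key} and \eqref{eq:diss}, it follows that
\begin{equation}\label{eq:slow2}
\|z\|_1=o(h),\qquad\int_\tau^{\tau+1}\|w_\tau\|=o(h(\tau)).
\end{equation}
In particular $h(s)/h(\tau)\to1$ uniformly for $s\in[\tau,\tau+1]$.

\step{Step 3: The lower bounds}
We first record a fact about the case $a=0$, $k=2$. The space $\ker\cL$ is the orthogonal sum of two subspaces. The first is spanned by $|y'|^2-4$ and the Hermite polynomials of degree two in $y''$. The second consists of polynomials that vanish on $\{y'=0\}$. Since $\||y'|^2-4\|=4$, restriction to $\{y'=0\}$ is an isometry from the first subspace into $L^2(\gamma'')$. In particular,
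\begin{equation}\label{eq:iso}
\int q(0,y'')^2d\gamma''\le\|q\|^2\le h^2 .
\end{equation}

Now let $P$ be any slow polynomial. Fix $\e\in(0,1)$, and use the competitor $v$ of Lemma \ref{lem:comp} in Lemma \ref{lem:vi}. By \eqref{eq:M} and \eqref{eq:diss}, for a suitable $C_\e$ the function
$$Y=h^2-C_\e\Wb-\int_\tau^\infty\big(C_\e\theta^2+2\|g\|h\big)$$
satisfies, for large $\tau$,
$$-Y'\le\frac2{1-\e}\big(\|\nabla v\|^2+C\|v\|^2\big).$$
Moreover $Y=(1+o(1))h^2$ by \eqref{eq:slow}. There are three cases.
\begin{itemize}
\item If $a>0$, then $-Y'\le Ce^{-c/\sqrt Y}$. So $\exp(c/(2\sqrt Y))$ grows at most linearly, and $h\ge c/\log\tau$.
\item If $a=0$ and $k\ge3$, then $-Y'\le CY^{(k+2)/4}$. So $Y^{-(k-2)/4}$ grows at most linearly, and $h\ge c\tau^{-2/(k-2)}$.
\item If $a=0$ and $k=2$, put $\ell=\log(1/\sqrt Y)$. By \eqref{eq:iso}, $\ell\ell'\le(1+o(1))/(1-\e)$. Since $\e$ is arbitrary, $\log^2h\le(2+o(1))\tau$.
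\end{itemize}
Recall that $\tau=2|\log r|$. In the first two cases, Theorem \ref{thm:main} with $\rho=\sqrt r$ gives the matching upper bound. It remains to prove that $\log^2h\ge(2-o(1))\tau$ in the third case.

\step{Step 4: A linear quantity comparable to $h$ when $a=0$ and $k=2$}
Put $\psi=1+|y''|^2$ and $\varphi=\psi-(2n-3)|y'|^2/4$. Then $\varphi$ belongs to the first of the two subspaces in Step 3. Hence
$$b:=-\ip w\varphi=-\int q(0,y'')\,\psi\,d\gamma'' .$$
Since $|y'|^2\le CP$, equation \eqref{eq:w} gives
\begin{equation}\label{eq:b}
b'=-\int\chi\psi+O(J+\|g\|),\qquad\|q'\|\le C\int\chi\psi+C(J+\|g\|).
\end{equation}
By \eqref{eq:M}, Lemma \ref{lem:g} and \eqref{eq:slow}, $\int_\tau^\infty(J+\|g\|)\le\frac12h^2+CD=o(h)$. Integrating \eqref{eq:b} from $\tau$ to $\infty$ gives $\|q\|\le Cb+o(h)$. Since $\|z\|=o(h)$, we obtain $b\asymp h$.

\step{Step 5: The upper bound when $a=0$ and $k=2$}
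Let $\ell=\log(1/b)$ and $\rho^2=b/\ell$. Put $\zeta(y')=\min(\log_+(1/|y'|),\log(1/\rho))$, which is bounded in $L^2(\gamma)$ independently of $\rho$. Testing \eqref{eq:w} with $\psi\zeta$ gives
$$\log(1/\rho)\int\chi\psi\ \ge\ \int\psi\,\nabla_{y'}z\cdot\nabla\zeta-C\big(\|w_\tau\|+\|g\|+\|z\|_1\big).$$
Let $Z(s)$ be the average of $\int z\psi\,d\gamma''$ over the circle $|y'|=s$. Polar coordinates and an integration by parts give
$$\int\psi\,\nabla_{y'}z\cdot\nabla\zeta=-\frac12\int_\rho^1Z'(s)e^{-s^2/4}ds=\frac12Z(\rho)e^{-\rho^2/4}+O(\|z\|_1).$$
From $z\ge-P-q$ we get $Z(\rho)\ge b-C\rho^2-Ch\rho=(1-o(1))b$. Also $2\log(1/\rho)=(1+o(1))\ell$. Using \eqref{eq:slow2}, we obtain
$$\ell\int\chi\psi\ge(1-o(1))b-C(\|w_\tau\|+\|g\|).$$
We insert this in \eqref{eq:b}, and use \eqref{eq:low} and $\ell h\to0$ to bound $\ell J$. The result is
$$\ell\ell'=-\frac{\ell b'}b\ge1-o(1)-C\,\frac{\|w_\tau\|+\ell\|g\|+\theta}h .$$
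By \eqref{eq:slow} and \eqref{eq:slow2}, the integral of the last term over $[\tau,\tau+1]$ tends to zero. Hence $\ell^2\ge(2-o(1))\tau$. Since $b\asymp h$, the proof is complete.
\qeda

\subsection{Solutions with a prescribed slow blow-up}

\pf{Theorem \ref{thm:ex}}
We first construct an admissible $U$ with $g=0$ that converges to $P$ and satisfies (S). Since dummy variables can be added, we may assume that $n=k$ if $a=0$, and $n=k+1$ if $a>0$. We take $Q$ diagonal and work with functions that are even in each variable.

\step{Step 1: A family of initial data}
The even elements of $K$ form the simplex
$$K^e=\Big\{\lambda_0+\tfrac12\sum_{i=1}^n\lambda_iy_i^2:\ \lambda_i\ge0,\ \sum_{i=0}^n\lambda_i=1\Big\}.$$
Exactly one coefficient of $P$ vanishes, so $P$ lies in the relative interior of a facet. Let $V\subset\ker\cL$ be the tangent space of this facet, and $\Pi_V$ the orthogonal projection on $V$. Let $\xi_0\in\ker\cL$ be the even unit vector orthogonal to $V$ that points out of $K^e$.

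For small $\delta>0$, let $\mathcal B=\{(b,\xi)\in\R\times V:|b|\le\delta,\ \|\xi\|\le3\delta\}$. Choose $C$ such that $|\delta\xi_0+\xi+b|\le C\delta(1+|y|^2)$ on $\mathcal B$. Let $v$ be given by Lemma \ref{lem:comp} for $q=-C\delta(1+|y|^2)$. Then $\|v\|_1=o(\delta)$ and
$$U_0=P+\delta\xi_0+\xi+b+v\ge0 .$$
Let $U$ be the solution with initial datum $U_0$ from Lemma \ref{lem:cauchy}. It is even, its energy $W$ is nonincreasing, and
\begin{equation}\label{eq:W0}
W(0)=B(b+v,b+v)=-b^2+o(\delta^2).
\end{equation}

\step{Step 2: A degree argument}
For $T\ge0$ define $\Phi_T:\mathcal B\to\R\times V$ by
$$\Phi_T(b,\xi)=\big(\ip{U(T)-P}1,\ \Pi_V(U(T)-P)\big).$$
This map is continuous in $(T,b,\xi)$, and $\Phi_0$ is the identity plus a constant of size $o(\delta)$.

Suppose that $\Phi_T(b,\xi)=0$. By evenness $\Pi_-(U(T)-P)=0$, so $W(T)\ge0$ by \eqref{eq:B}. Hence $W\ge0$ on $[0,T]$, and $b=o(\delta)$ by \eqref{eq:W0}. By \eqref{eq:M}, $\|U-p\|$ is nonincreasing on $[0,T]$ for every $p\in K$. Taking $p=P+\xi$, we get
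$$\|\xi\|=\|\Pi_V(U(T)-p)\|\le\|U_0-p\|\le\delta+o(\delta).$$
These bounds do not depend on $T$. So for $\delta$ small, no $\Phi_T$ vanishes on $\partial\mathcal B$. By the homotopy invariance of the degree, every $\Phi_T$ has a zero.

\step{Step 3: Passing to the limit}
Take zeros of $\Phi_{T_j}$, with $T_j\to\infty$, that converge in $\mathcal B$. Let $U_j$ and $U$ be the corresponding solutions. By Lemma \ref{lem:cauchy}, the energy of $U$ is nonnegative at all times. By Corollary \ref{cor:uniq}, $U(\tau)$ converges to some $P'\in K^e$, and $\|P'-P\|\le\|U_0-P\|\le C\delta$. For $\tau\le T_j$,
$$\|\Pi_V(P-P')\|=\|\Pi_V(U_j(T_j)-P')\|\le\|U_j(\tau)-P'\| .$$
Letting $j\to\infty$ and then $\tau\to\infty$, we find that $P'=P-s\xi_0$ with $0\le s\le C\delta$.

Let $h=\|U-P'\|$. Then $h(0)\ge\ip{U_0-P'}{\xi_0}\ge\delta-o(\delta)$, so $W(0)<h(0)^2/4$ by \eqref{eq:W0}. By \eqref{eq:W}, the function $e^{\tau/2}(W-h^2/4)$ is nonincreasing. Since $W\ge0$, we get $h\ge ce^{-\tau/4}$. Thus (F) fails, and Theorem \ref{thm:dich} shows that (S) holds and that $P'$ is slow. If $s>0$, all coefficients of $P'$ would be positive, and $P'$ would not be slow. Therefore $P'=P$.

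\step{Step 4: Cutting off}
Restore the dummy variables and let $u=-tU$. This function is subcaloric, and $U_0\le C(1+|y|^2)$. By comparison, $0\le u\le C(1+|x|^2)$. By interior estimates, $u$ and $\nabla u$ are locally bounded up to $t=0$.

Let $\zeta\ge0$ be smooth, with compact support in $Q_1^-$, and equal to $1$ on $Q_{1/2}^-$. Then $\zeta u$ solves \eqref{eq:obs} with a bounded $f$ that equals $1$ on $Q_{1/2}^-$. The cut-off changes $\cN_P(r)$ by $O(e^{-c/r^2})$, so (S) still holds.
\qeda

\section{Appendices}

\subsection{Appendix A: the Cauchy problem}

\begin{lem}\label{lem:cauchy}{\bf (Existence and continuous dependence)}\\
For every nonnegative $U_0\in H^1$ there is a unique admissible pair $(U,0)$ with $U(0)=U_0$. For each $T$, the map $U_0\mapsto U$ is Lipschitz from $L^2(\gamma)$ to $C([0,T];L^2(\gamma))\cap L^2(0,T;H^1)$.
\end{lem}

\pf{Lemma \ref{lem:cauchy}}
The functional $\frac12B(U,U)+\int U_+$ is lower semicontinuous on $L^2(\gamma)$, and becomes convex after adding $\frac12\|U\|^2$. For initial data in its domain $H^1$, its gradient flow exists and has $U_\tau\in L^2(0,T;L^2(\gamma))$; see \cite[Chapter III]{Bre}. The flow satisfies $U_\tau=\cL U-s$, where $0\le s\le1$, $s=1$ on $\{U>0\}$ and $s=0$ on $\{U<0\}$. In particular $\cL U\in L^2(0,T;L^2(\gamma))$.

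Testing with $U_-$ shows that $U\ge0$. Since $U_\tau$ and $\cL U$ vanish a.e.\ on $\{U=0\}$, we have $s=1-\chi$. Finally, the difference $\varphi$ of two solutions satisfies $\frac12(\|\varphi\|^2)'+\|\nabla\varphi\|^2\le\|\varphi\|^2$. This gives uniqueness and the Lipschitz dependence.
\qeda

\subsection{Appendix B: a Hermite function}

\begin{lem}\label{lem:psi}{\bf (The test function)}\\
Let $n=1$ and $\nu\in(0,\frac12)$. There is $\psi_\nu\in H^1$, depending continuously on $\nu$, such that $\psi_\nu(0)>0$ and
$$B(\varphi,\psi_\nu)-\nu\ip\varphi{\psi_\nu}=-\varphi(0)\qquad\text{for all }\varphi\in H^1 .$$
\end{lem}

\pf{Lemma \ref{lem:psi}}
Let $e_j$ be the orthonormal Hermite polynomials. Then $e_{2i+1}(0)=0$ and $e_{2i}(0)^2=c_i:=4^{-i}\binom{2i}i=O(i^{-1/2})$. The series
$$\psi_\nu=-\sum_{i\ge0}\frac{e_{2i}(0)}{i-1-\nu}\,e_{2i}$$
converges in $H^1$, locally uniformly in $\nu$. It satisfies the identity for each $\varphi=e_j$, hence for all $\varphi\in H^1$. Since $\sum c_it^i=(1-t)^{-1/2}$, we have for $s>0$
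$$\sum_{i\ge0}\frac{c_i}{i+s}=\int_0^1t^{s-1}(1-t)^{-1/2}dt=\frac{\sqrt\pi\,\Gamma(s)}{\Gamma(s+\frac12)} .$$
By analytic continuation, $\psi_\nu(0)=-\sqrt\pi\,\Gamma(-1-\nu)/\Gamma(-\frac12-\nu)$. This is positive, because $\Gamma>0$ on $(-2,-1)$ and $\Gamma<0$ on $(-1,0)$.
\qeda

\begin{thebibliography}{99}

\bibitem{Bla} A. Blanchet, \emph{On the singular set of the parabolic obstacle problem}, J. Differential Equations 231 (2006).

\bibitem{Bre} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CPS} L. Caffarelli, A. Petrosyan and H. Shahgholian, \emph{Regularity of a free boundary in parabolic potential theory}, J. Amer. Math. Soc. 17 (2004).

\bibitem{Col} G. Colombo, \emph{Generic regularity in time for solutions of the Stefan problem in 4+1 dimensions}, arXiv:2504.11876.

\bibitem{CSV} M. Colombo, L. Spolaor and B. Velichkov, \emph{A logarithmic epiperimetric inequality for the obstacle problem}, Geom. Funct. Anal. 28 (2018).

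\bibitem{EKM} M. Engelstein, I. Kim and S. Munoz, \emph{Regularity of the free boundary for the supercooled Stefan problem in arbitrary dimensions}, arXiv:2512.10136.

\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra, \emph{The singular set in the Stefan problem}, J. Amer. Math. Soc. 37 (2024).

\bibitem{FS} A. Figalli and J. Serra, \emph{On the fine structure of the free boundary for the classical obstacle problem}, Invent. Math. 215 (2019).

\bibitem{FRT} G. Fioravanti, X. Ros-Oton and C. Torres-Latorre, \emph{Extinction rates for nonradial solutions to the Stefan problem}, preprint, 2025.

\bibitem{FrS} F. Franceschini and O. Savin, \emph{A note on the frequency gaps between integers in the thin obstacle problem}, arXiv:2412.13425.

\bibitem{HR} M. Had\v zi\'c and P. Rapha\"el, \emph{On melting and freezing for the 2D radial Stefan problem}, J. Eur. Math. Soc. 21 (2019).

\bibitem{HV96} M. A. Herrero and J. J. L. Vel\'azquez, \emph{Singularity formation in the one-dimensional supercooled Stefan problem}, European J. Appl. Math. 7 (1996).

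\bibitem{HV97} M. A. Herrero and J. J. L. Vel\'azquez, \emph{On the melting of ice balls}, SIAM J. Math. Anal. 28 (1997).

\bibitem{KW} D. Kriventsov and G. S. Weiss, \emph{A complete classification of singularities for radial solutions of the Stefan problem}, arXiv:2610.05434.

\bibitem{LM} E. Lindgren and R. Monneau, \emph{Pointwise regularity of the free boundary for the parabolic obstacle problem}, arXiv:1305.7349.

\bibitem{MR} A. Mart\'inez and X. Ros-Oton, \emph{Dimension of the singular set in the parabolic obstacle problem}, arXiv:2603.06352.

\bibitem{MZ} F. Merle and H. Zaag, \emph{Optimal estimates for blowup rate and behavior for nonlinear heat equations}, Comm. Pure Appl. Math. 51 (1998).

\bibitem{Mon03} R. Monneau, \emph{On the number of singularities for the obstacle problem in two dimensions}, J. Geom. Anal. 13 (2003).

\bibitem{Mon09} R. Monneau, \emph{Pointwise estimates for Laplace equation. Applications to the free boundary of the obstacle problem with Dini coefficients}, J. Fourier Anal. Appl. 15 (2009).

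\bibitem{Shi} W. Shi, \emph{An epiperimetric inequality approach to the parabolic Signorini problem}, arXiv:1810.11791.

\bibitem{Ste} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Wei} G. S. Weiss, \emph{Self-similar blow-up and Hausdorff dimension estimates for a class of parabolic free boundary problems}, SIAM J. Math. Anal. 30 (1999).

\end{thebibliography}

\end{document}
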